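\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\def\P{\mathbf{P}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}

\title[On the Grunwald--Wang defect of $k(t)$]{On the Grunwald--Wang defect of
rational function fields: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\small{\sc Abstract.} Harari and Szamuely showed that over a rational
function field $k(t)$ the defect in the Grunwald--Wang problem for $\Z/8\Z$ may
be infinite for two places, and is unbounded as the set of places varies when
$k$ is $\Q$ or $\Q_2$. We give a short proof that uses no algebraic tori. It
comes down to factoring a polynomial over $k(\sqrt2)$ and computing the parity
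of a valuation. The fields and the places in the examples are explicit.}

\section{Introduction}

Consider a field $K$, a finite \'etale commutative $K$-group scheme $M$ and a
finite set $T$ of discrete valuations of $K$, with completions $K_v$. The
\emph{defect} in the Grunwald--Wang problem for these data is the group
$$
C_T(K,M):=\operatorname{Coker}\Bigl(H^1(K,M)\to\prod_{v\in T}H^1(K_v,M)\Bigr).
$$
For infinite $T$ one divides instead by the closure of the image in the product
of the discrete groups $H^1(K_v,M)$. In either case $C_T(K,M)$ projects onto
$C_S(K,M)$ for each finite $S\subset T$. When $K=k(t)$, we identify closed
points of $\P^1_k$ with the valuations they define.

Wang \cite{wang} discovered that the defect can be nonzero for $K=\Q$ and
$M=\Z/8\Z$. Over number fields, however, the defect of $\Z/n\Z$ has at most two
elements (\cite{at}, Chapter X). Harari and Szamuely recently found that
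rational function fields behave very differently (\cite{hs}, Theorems 1.2 and
1.3). The purpose of this note is to give elementary proofs of their two
theorems, in the following explicit form.

\begin{theo}\label{thm1}
Let $k$ be the completion of $\Q(z)$ for the $2$-adic Gauss valuation, whose
valuation ring is $\Z[z]_{(2)}$. Then $C_T(k(t),\Z/8\Z)$ is infinite for every
finite set $T$ of at least two rational points of $\P^1_k$.
\end{theo}

The defect of $\Z/8\Z$ is known to be an $\F_2$-vector space (see Remark
\ref{exp2}), and the second theorem is about its dimension.

\begin{theo}\label{thm2}
Let $n\geq1$. The dimension of $C_T(k(t),\Z/8\Z)$ over $\F_2$ is at least $n-1$
in each of the following cases:
\begin{enumerate}
\item $k=\Q_2$ and $T$ is any set of $n$ rational points of $\P^1_k$;
\item $k=\Q$ and $T$ consists of the closed points $(t-j)^2=17$ for
$j=1,\dots,n$.
\end{enumerate}
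\end{theo}

Letting $n$ grow, we recover (\cite{hs}, Corollary 1.4).

\begin{cor}
The group $C_T(k(t),\Z/8\Z)$ is infinite if $k=\Q_2$ and $T$ is any infinite set
of rational points, or if $k=\Q$ and $T$ consists of the points $(t-j)^2=17$ for
all integers $j\geq1$.
\end{cor}

The proof of Theorem 1.2 in \cite{hs} starts from a flasque resolution of
$\Z/8\Z$ and transfers the problem to a flasque torus $F$, by weak approximation
and the implicit function theorem. The cohomology of $F$ is then computed using
results of Colliot-Th\'el\`ene and Sansuc \cite{cts} and of Nisnevich. Finally,
Wang's counterexample and a construction from (\cite{six}, Example 8.4) supply a
field with $H^1(k,F)$ infinite. We replace all of this by Lemmas \ref{const} and
\ref{dyadic} below, whose proofs need only basic ramification theory and the
Kummer and Artin--Schreier sequences.

The obstruction we use has a long history. Lemma \ref{const} carries over from
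$\Z$ to $k[t]$ the classical argument for Wang's counterexample, in which one
notes that an odd prime ramifying in the quadratic subfield of a cyclic octic
field is $1$ modulo $8$ (see \cite{wang} and \cite{swan}, \S5). In cohomological
terms it reflects the fact, used by Serre for Noether's problem (\cite{gms},
Part I, \S33), that the quaternion class $(2,d)$ is an unramified invariant of
cyclic octic extensions with quadratic layer $K(\sqrt d)$. That two fibres of a
$\Z/8\Z$-cover of the line cannot be prescribed at will was shown over $\Q_2$ by
Colliot-Th\'el\`ene (\cite{ct}, Appendix), and over certain number fields by
Krashen and Neftin \cite{kn}; both papers work with flasque tori. Our
observation is that this one classical invariant, evaluated on unramified
characters of a field with uniformizer $2$, already yields the theorems above.

Theorem \ref{thm1} is proved in Sections \ref{prel} and \ref{main}, and Theorem
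\ref{thm2} in Section \ref{arith}. We add two complements that are not needed
for these proofs: direct arguments for Corollary 1.5 of \cite{hs} (Proposition
\ref{sha}) and for its Theorem 3.1 on arbitrary $M$ (Section \ref{gen}).

\section{Preliminaries}\label{prel}

For a field $E$ of characteristic $0$ we view $\chi\in H^1(E,\Z/8\Z)$ as a
character of the absolute Galois group. By Kummer theory its reduction modulo
$2$ is a square class
$$
d(\chi)\in H^1(E,\Z/2\Z)=E^\times/E^{\times2}.
$$
The map $d$ is a homomorphism, compatible with extensions of $E$.

Let $k$ be a field of characteristic $0$ in which $2$ is not a square, and put
$K=k(t)$. Let $N\subset k^\times$ be the group of nonzero norms $x^2-2y^2$ from
$k(\sqrt2)$; it contains $k^{\times2}$. The completion of $K$ at $a\in\P^1(k)$
is $K_a=k((s))$, where $s=t-a$, or $s=1/t$ if $a=\infty$. Write $\ell_a(f)$ for
the first nonzero coefficient of a Laurent series $f\neq0$ in $s$. Since
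$\ell_a$ is multiplicative, we obtain a homomorphism
$$
\delta_a:H^1(K_a,\Z/8\Z)\to k^\times/N,\qquad \chi\mapsto\ell_a(d(\chi)).
$$

\begin{lemma}\label{const}
For $\chi\in H^1(K,\Z/8\Z)$ the class $\delta_a(\chi)$ does not depend on
$a\in\P^1(k)$.
\end{lemma}

\begin{proof}
Represent $d(\chi)$ by $c\,p_1\cdots p_m$, with $c\in k^\times$ and distinct
monic irreducible $p_i\in k[t]$. It suffices to show that $\ell_a(p)\in N$ for
each $p=p_i$, since then $\delta_a(\chi)=cN$ for all $a$.

The reduction of $\chi$ modulo $2$ is ramified at $p$, so $\chi$ takes an odd
value on the inertia group at $p$ and hence maps it onto $\Z/8\Z$. Thus $\chi$
cuts out a cyclic extension of degree $8$ that is totally ramified at $p$. Its
residue field there is $k(\theta)$, with $\theta$ a root of $p$. In residue
characteristic $0$ the inertia group embeds in the multiplicative group of the
residue field, via $\sigma\mapsto\sigma(\pi)/\pi$ for a uniformizer $\pi$
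(\cite{cl}, Section IV.2). So $k(\theta)$ contains a primitive eighth root of
unity $\zeta$, and with it $\zeta+\zeta^{-1}=\pm\sqrt2$.

The minimal polynomial $q$ of $\theta$ over $k(\sqrt2)$ therefore has half the
degree of $p$. Hence $p=q\bar q$, where the bar denotes conjugation in
$k(\sqrt2)|k$, and $\ell_a(p)=\ell_a(q)\overline{\ell_a(q)}\in N$.
\end{proof}

Denote by $D(k)$ the image of $H^1(k,\Z/8\Z)$ in the $\F_2$-vector space
$k^\times/N$ under $d$.

\begin{cor}\label{bound}
If $T=\{a_1,\dots,a_n\}$ is a set of $n\geq1$ rational points, there is a
homomorphism $C_T(K,\Z/8\Z)\to(k^\times/N)^{n-1}$ whose image contains
$D(k)^{n-1}$.
\end{cor}

\begin{proof}
By the lemma, the homomorphism
\begin{equation}\label{phi}
(\chi_1,\dots,\chi_n)\mapsto
\bigl(\delta_{a_j}(\chi_j)/\delta_{a_n}(\chi_n)\bigr)_{1\leq j<n}
\end{equation}
on $\prod_jH^1(K_{a_j},\Z/8\Z)$ is trivial on global classes. To obtain
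$D(k)^{n-1}$, take $\chi_n=0$ and let the other $\chi_j$ run through the classes
coming from $H^1(k,\Z/8\Z)$.
\end{proof}

\begin{rema}\label{exp2}
Our lower bounds concern quotients of the defect that are visibly killed by $2$.
The defect itself is also killed by $2$, a fact we need only to make sense of
the word `dimension' in Theorem \ref{thm2}. Indeed, the Grunwald--Wang theorem
for valued fields (\cite{saltman}, \cite{lr}) states that
$C_T(E,\Z/2^r\Z)=0$ for $T$ finite and $E$ of characteristic $0$ whenever
$E(\mu_{2^r})|E$ is cyclic. This always holds for $r=2$, and twice a character
with values in $\Z/8\Z$ has values in $2\Z/8\Z\cong\Z/4\Z$.
\end{rema}

\section{The main construction}\label{main}

It remains to find fields for which $D(k)$ is large.

\begin{lemma}\label{dyadic}
Let $k$ be a complete discretely valued field in which $2$ is a uniformizer, and
let $\kappa$ be its residue field.
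\begin{enumerate}
\item If $k(\sqrt u)|k$ is unramified of degree $2$, then $u\notin N$.
\item The group $H^1(\kappa,\Z/2\Z)$ embeds in $D(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $u=x^2-2y^2$ with $x,y\in k$. Then $y\neq0$ and
$$
2y^2=(x+\sqrt u)(x-\sqrt u).
$$
As $2$ is still a uniformizer in $k(\sqrt u)$, the left side has odd valuation
there. The two factors on the right are conjugate, so their product has even
valuation, a contradiction.

(2) Identify the characters of the absolute Galois group of $\kappa$ with the
unramified characters of that of $k$ (\cite{cl}, Section III.5). By (1), the
resulting map $H^1(\kappa,\Z/2\Z)\to k^\times/k^{\times2}\to k^\times/N$ is
injective. Since $\kappa$ has characteristic $2$, the Artin--Schreier sequence
gives $H^2(\kappa,\Z/2\Z)=0$, whence $H^2(\kappa,\Z/4\Z)=0$ (\cite{cg}, Section
II.2.2). So every class in $H^1(\kappa,\Z/2\Z)$ lifts to $H^1(\kappa,\Z/8\Z)$,
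a fact going back to Witt. The image of our map thus lies in $D(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The field $k$ has uniformizer $2$ and residue field $\kappa=\F_2(z)$. The
elements $z,z^3,z^5,\dots$ have distinct classes in
$$
H^1(\kappa,\Z/2\Z)=\kappa/\{f^2-f: f\in\kappa\},
$$
because a pole of $f^2-f$ at infinity has even order. Hence $D(k)$ is infinite
by Lemma \ref{dyadic}, and Corollary \ref{bound} concludes the proof.
\end{proof}

\begin{rema}
If one is willing to use class field theory, $k$ can even be taken algebraic
over $\Q$. Let $k$ be generated by the square roots of all primes congruent to
$1$ modulo $8$. A subfield $L\subset k$ of degree $m$ over $\Q$ has $m$ places
above $2$, given by embeddings $L\to\Q_2$ that all extend to $k$. By the
classical Grunwald--Wang theorem (\cite{at}, Chapter X, Theorem 5), a class in
$H^1(L,\Z/8\Z)$ can be prescribed freely at $m-1$ of these places, as the
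special case would require all $m$. So the image of $D(k)$ under the
corresponding embeddings is all of $D(\Q_2)^{m-1}$. Since $D(\Q_2)$ is
nontrivial by Lemma \ref{dyadic} and $m$ is unbounded, $D(k)$ is infinite.
\end{rema}

\section{Arithmetic examples}\label{arith}

\begin{proof}[Proof of Theorem \ref{thm2}]
Case (1) follows from Corollary \ref{bound} and Lemma \ref{dyadic}, since
$H^1(\F_2,\Z/2\Z)\neq0$.

For case (2), fix a square root of $17$ in $\Q_2$ and put
$L=\Q(\sqrt{17})\subset\Q_2$. Let $\psi\in H^1(L,\Z/8\Z)$ be a character cutting
out the cyclic extension $\Q(\mu_{17})|L$ of degree $8$. As $2$ has order $8$
modulo $17$, the restriction of $\psi$ to $\Q_2$ is unramified and surjective.
By Lemma \ref{dyadic} (1), the image $\varepsilon$ of $d(\psi)$ in
$\Q_2^\times/N$ is nontrivial.

Put $a_j=j+\sqrt{17}\in\Q_2$. The completion of $\Q(t)$ at the point
$(t-j)^2=17$ is the subfield $L((t-a_j))$ of $\Q_2((t-a_j))$. Restricting to the
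latter fields and applying (\ref{phi}), we get a homomorphism
$$
\prod_{j=1}^nH^1\bigl(L((t-a_j)),\Z/8\Z\bigr)\to(\Q_2^\times/N)^{n-1}.
$$
It is trivial on classes coming from $\Q(t)$, by Lemma \ref{const} applied over
$\Q_2(t)$. Taking $\chi_n=0$ and $\chi_j\in\{0,\psi\}$ for $j<n$ shows that its
image contains $\{1,\varepsilon\}^{n-1}$.
\end{proof}

From the case $k=\Q_2$ and duality theorems for $p$-adic function fields, Harari
and Szamuely deduce that infinitely many classes in
$H^2(\Q_2(t),\mu_8^{\otimes2})$ are locally trivial at almost all closed points
(\cite{hs}, Corollary 1.5). This too can be checked directly. They report that
L.~Lagarde has constructed explicit classes of this kind; we have not seen his
work, and the classes below may well be the same. For $f\in E^\times$ write
$(f)$ for its class in $H^1(E,\mu_8)=E^\times/E^{\times8}$.

\begin{prop}\label{sha}
Let $K=\Q_2(t)$ and $a\in\Q_2$. The class
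$\xi_a=(16)\cup(t-a)\in H^2(K,\mu_8^{\otimes2})$ vanishes over $K_v$ for each
closed point $v\neq a,\infty$, but not over $K_a$. In particular the $\xi_a$ are
pairwise distinct.
\end{prop}

\begin{proof}
The residue of $\xi_a$ at $a$ (\cite{gms}, Part I, \S7) is
$\pm(16)\in H^1(\Q_2,\mu_8)$, which is nonzero as $16$ has valuation $4$. For
$v\neq a,\infty$ write $K_v=E((s))$ with $E|\Q_2$ finite. By Hensel's lemma
$t-a$ is an eighth power times some $u\in E^\times$, so it suffices to show that
$(16)\cup(u)=0$ over $E$. If $\mu_8\subset E$, this holds because
$16=(\sqrt2)^8$. Otherwise $H^0(E,\operatorname{Hom}(\mu_8^{\otimes2},\mu_8))$
is a proper subgroup of a cyclic group of order $8$, so it is killed by $4$. By
Tate's local duality (\cite{cg}, Section II.5.2) its dual is
$H^2(E,\mu_8^{\otimes2})$, and hence $(16)\cup(u)=4\,(2)\cup(u)=0$.
\end{proof}

\section{General coefficients}\label{gen}

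Leading coefficients also shorten the proof of the general criterion
(\cite{hs}, Theorem 3.1), whose statement involves tori. Let $k$ be any field of
characteristic $0$, put $K=k(t)$, and let $M$ be a finite \'etale commutative
$k$-group scheme with a flasque resolution
$$
1\to M\to F\to P\to1.
$$
Thus $P$ is a quasi-trivial torus, and $F$ is a torus split by a finite Galois
extension $L|k$ with group $G$, whose cocharacter lattice $Y$ satisfies
$H^1(H,Y)=0$ for all subgroups $H\subset G$.

\begin{prop}
For a set $T$ of $n\geq1$ rational points of $\P^1_k$ the group $C_T(K,M)$ maps
onto $H^1(k,F)^{n-1}$. Consequently, for any set $T$ of rational points,
$C_T(K,M)$ is infinite if $H^1(k,F)$ is infinite and $|T|\geq2$, or if
$H^1(k,F)\neq0$ and $T$ is infinite.
\end{prop}

We follow the outline of \cite{hs}, but need neither approximation nor the
computation of $H^1(K_a,F)$. The constancy of $H^1(K,F)$, reproved below, is due
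to Colliot-Th\'el\`ene and Sansuc (\cite{cts}, Corollary 2.6).

\begin{proof}
For $E=k$, $K$ or $K_a$, Hilbert's Theorem 90 identifies $H^1(E,F)$ with
$H^1(G,Y\otimes(E\otimes_kL)^\times)$. So the $G$-equivariant retraction
$\ell_a:L((s))^\times\to L^\times$ induces a retraction
$H^1(K_a,F)\to H^1(k,F)$. Define $\delta_a$ this time as the composite
$$
H^1(K_a,M)\to H^1(K_a,F)\to H^1(k,F).
$$
It is surjective, already on classes coming from $k$, because $H^1(k,P)=0$.

By unique factorization, the $G$-module $L(t)^\times$ is the direct sum of
$L^\times$ and of modules $\Z[G/H]$, one for each orbit of monic irreducible
polynomials. Shapiro's lemma gives $H^1(G,Y\otimes\Z[G/H])=H^1(H,Y)=0$, so every
class in $H^1(K,F)$ comes from $H^1(k,F)$. Therefore $\delta_a(\chi)$ is
independent of $a$ for $\chi\in H^1(K,M)$, and formula (\ref{phi}), written
additively, defines the required surjection.
\end{proof}

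\end{document}
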